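\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}

\begin{document}

\title[A convex energy for simple polylines and polygons]{A convex energy and moduli spaces of simple polylines and polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Ba and Zhou that simple polylines and positively oriented simple polygons, with prescribed or free side lengths, have moduli spaces diffeomorphic to Euclidean spaces. One explicit energy, convex in the squared distances between vertices, serves for all four spaces. A critical point of this energy carries an equilibrium stress, and the stress shows that the point is the unique global minimum. The proof does not assume the Carpenter's Rule Theorem or the existence of expansive motions.
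\end{abstract}

\maketitle

\section{Introduction}\label{S-1}

Let $G$ be the path $R_m$ ($m\geq2$) or the cycle $C_m$ ($m\geq 3$) with consecutive vertices $1,\dots,m$, and let $E$ be its edge set. An unordered pair $ij$ of distinct vertices is a \textbf{diagonal} if $ij\notin E$. A \textbf{configuration} is a tuple $p=(p_1,\dots,p_m)$ of points of $\R^2$, viewed also as the map $G\to\R^2$ that sends each edge $ij$ linearly onto $[p_i,p_j]$. It is \textbf{simple} if this map is an embedding; angles equal to $\pi$ are allowed. We call a simple configuration \textbf{straight} if its vertices are collinear, and \textbf{strictly convex} if $p(G)$ bounds a convex region with a corner at every $p_i$.

Denote by $\M(R_m)$ the space of simple polylines and by $\M^+(C_m)$ the space of positively oriented simple polygons, both modulo orientation-preserving isometries. Given $\ell\colon E\to\R_+$, the conditions $\|p_i-p_j\|=\ell(ij)$ for $ij\in E$ define the subspaces $\M(R_m,\ell)$ and $\M^+(C_m,\ell)$, whose elements are called \textbf{linkages}. The four spaces are smooth manifolds (see~\S\ref{S-4-1}).

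The Carpenter's Rule Problem asks whether every such linkage can be straightened or convexified without self-intersection. Connelly, Demaine and Rote~\cite{CDR} solved it by constructing expansive motions, and other proofs are due to Streinu~\cite{Streinu} and to Rote, Santos and Streinu~\cite{RSS}. Building on these motions, Cantarella, Demaine, Iben and O'Brien~\cite{CDIO} unfolded linkages by decreasing a repulsive energy, and Shimamoto and Wootters~\cite{SW} showed that $\M^+(C_m,\ell)$, if non-empty, is homeomorphic to $\R^{m-3}$ for generic $\ell$. Ba and Zhou~\cite[Theorems 1.3 and 1.4]{BZ} then determined all four spaces up to diffeomorphism. The purpose of this paper is to give a simpler proof of their result.

\begin{theorem}[Ba--Zhou]\label{T-1-1}
For every $m\geq2$ and every $\ell\colon E\to\R_+$,
\begin{itemize}
\item[$(i)$] $\M(R_m,\ell)$ is diffeomorphic to $\R^{m-2}$;
\item[$(ii)$] $\M(R_m)$ is diffeomorphic to $\R^{2m-3}$.
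\end{itemize}
\end{theorem}

\begin{theorem}[Ba--Zhou]\label{T-1-2}
For every $m\geq3$ and every $\ell\colon E\to\R_+$ such that
\begin{equation}\label{E-1-1}
2\ell(e)<\sum\nolimits_{e'\in E}\ell(e')\qquad\text{for all }e\in E,
\end{equation}
\begin{itemize}
\item[$(i)$] $\M^+(C_m,\ell)$ is diffeomorphic to $\R^{m-3}$;
\item[$(ii)$] $\M^+(C_m)$ is diffeomorphic to $\R^{2m-3}$.
\end{itemize}
\end{theorem}

Part $(ii)$ of Theorem~\ref{T-1-2} settled a conjecture of Gonz\'alez and Sedano-Mendoza; see~\cite[\S1]{BZ} for its history. We assume~\eqref{E-1-1} whenever $\M^+(C_m,\ell)$ appears.

From~\cite{BZ} we retain the following notion and the criterion that goes with it.

\begin{definition}
A \textbf{Lyapunov--Reeb function} on a smooth manifold is a smooth real function with compact sublevel sets and a single critical point, which may be degenerate.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.7$(ii)$]{BZ}}]\label{T-1-4}
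If a smooth $d$-manifold $M$ carries a Lyapunov--Reeb function, then $M$ is diffeomorphic to $\R^d$.
\end{theorem}

This is close to results of Milnor~\cite{Milnor} and Wilson~\cite{Wilson} on domains of attraction. Ba and Zhou deduce it from the Brown--Stallings lemma. We shall construct the diffeomorphism directly.

The main simplification lies in the choice of function. Put $s_{ij}=s_{ij}(p)=\|p_i-p_j\|^2$ and define the \textbf{energy}
\begin{equation}\label{E-1-2}
f(p)=\sum_{ij\in E}s_{ij}+\sum_{i<j}\frac1{s_{ij}}
+\sum_{ij\in E}\ \sum_{k\neq i,j}\frac{1}{\big(\sqrt{s_{ik}}+\sqrt{s_{jk}}\big)^2-s_{ij}}.
\end{equation}
The last sum is a variant of the elliptic distance energy of~\cite{CDIO}, modified so as to be convex in all the variables $s_{ij}$.

\begin{theorem}\label{T-1-5}
The energy $f$ is a Lyapunov--Reeb function on each of the spaces $\M(R_m,\ell)$, $\M(R_m)$, $\M^+(C_m,\ell)$ and $\M^+(C_m)$.
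\end{theorem}

The proof is the same for all four spaces. At a critical point $p$, the Lagrange multiplier rule gives an equilibrium stress that is positive on every diagonal. Such a stress forces $p$ to be straight or strictly convex (Proposition~\ref{P-3-2}). It then gives a linear inequality for the squared distances of any other configuration (Proposition~\ref{P-3-3}). By convexity of the energy, this inequality makes $p$ the unique global minimum.

\begin{remark}
The two propositions are versions of known results. Proposition~\ref{P-3-2} is a form of the stress theorem behind~\cite{CDR}, and the idea of examining where a Maxwell--Cremona lifting is highest comes from that paper (see also~\cite{Streinu}). For polygons, Proposition~\ref{P-3-3} is essentially the semidefiniteness part of Connelly's theorem on convex tensegrity polygons~\cite{Connelly}. The passage between energies and stresses also goes back to~\cite{Connelly}. We prove both propositions from scratch. Convexity in the squared diagonals was used by Khimshiashvili, Panina, Siersma and Zolotov~\cite{KPSZ} to show that the Coulomb energy of a pentagonal linkage has only one convex critical point.
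\end{remark}

\begin{remark}
The proof in~\cite{BZ} takes the existence of expansive motions from~\cite{CDR} and builds a separate function for each space. For polygons it also uses the area and its Hessian, Delaunay--Lawson triangulations, a weight detecting reflex angles, and the existence and uniqueness of inscribed polygons. Free side lengths are then reached through smooth projections onto the straight and the inscribed configurations. None of these is needed here. We do not revisit the further results of~\cite{BZ} on gradient flows, level sets and refolding.
\end{remark}

Theorem~\ref{T-1-4} is proved in~\S\ref{S-2}, and the two propositions on stresses in~\S\ref{S-3}. In~\S\ref{S-4} we prove Theorem~\ref{T-1-5} and deduce Theorems~\ref{T-1-1} and~\ref{T-1-2}. Two questions are raised in~\S\ref{S-5}. The appendix checks that~\eqref{E-1-1} makes $\M^+(C_m,\ell)$ non-empty.

\section{Morse theory on open manifolds}\label{S-2}

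We shall produce a diffeomorphism of $M$ that is a linear contraction near the critical point and attracts every point to it. The classical device of extending a linearizing chart over a basin of attraction, as in Koenigs' theorem, then identifies $M$ with $\R^d$.

\begin{proof}[\textbf{Proof of Theorem~\ref{T-1-4}}]
Let $f$ be a Lyapunov--Reeb function on $M$. If $d=0$, every point is critical and $M$ is a point, so let $d\geq1$. The critical point is the only minimum point of $f$, and we may assume $\min f=0$. Identify a neighborhood of this point with $\R^d$, the point itself being the origin, and write $B_r=\{x\in\R^d:\|x\|<r\}$. The compact sets $\{f\leq a\}$ decrease to $\{0\}$ as $a\downarrow0$. Hence there are $a>0$ and $\varepsilon\in(0,1)$ with
\[
B_\varepsilon\subset\{f\leq a\}\subset\{f\leq 2a\}\subset B_1 .
\]

Choose a Riemannian metric and a smooth $\chi\colon\R\to[0,1]$ equal to $0$ on $(-\infty,a]$ and to $1$ on $[2a,\infty)$. The smooth vector field $X=-\chi(f)\nabla f/\|\nabla f\|^2$, extended by zero at the origin, satisfies $Xf=-\chi(f)$. In bounded time a trajectory therefore stays in a compact sublevel set, so the flow $\varphi_t$ of $X$ is complete. This flow fixes $B_\varepsilon$ pointwise, and $\varphi_t(x)\in B_1$ whenever $t\geq f(x)$. Fix $T>\sup_{B_2}f$.

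Let $\psi$ be the time-$\log(1/\varepsilon)$ map of a vector field that is supported in $B_2$ and equals $-x$ on $B_1$. Then $\psi(x)=\varepsilon x$ on $B_1$, and $\psi$ is the identity outside $B_2$. The diffeomorphism $g=\psi\circ\varphi_T$ of $M$ satisfies
\[
g(B_2)\subset B_\varepsilon\qquad\text{and}\qquad g(x)=\varepsilon x\quad\text{for }x\in B_\varepsilon.
\]
A forward orbit of $g$ avoiding $B_2$ would be a forward orbit of $\varphi_T$, and all of those enter $B_1$. So every forward orbit of $g$ enters $B_2$, and then $B_\varepsilon$.

Thus the open sets $U_n=g^{-n}(B_\varepsilon)$, $n\geq0$, increase and cover $M$. The map $h_n(x)=\varepsilon^{-n}g^n(x)$ is a diffeomorphism from $U_n$ onto $B_{\varepsilon^{1-n}}$, and $h_{n+1}=h_n$ on $U_n$. Together the $h_n$ form a diffeomorphism $M\to\R^d$.
\end{proof}

\section{Equilibrium stresses on polylines and polygons}\label{S-3}

An \textbf{equilibrium stress} at a configuration $p$ is a family of real numbers $\omega_{ij}=\omega_{ji}$, one for each edge and each diagonal, such that
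\begin{equation}\label{E-3-1}
\sum\nolimits_{j\neq i}\omega_{ij}(p_j-p_i)=0\qquad\text{for }i=1,\dots,m.
\end{equation}
Equivalently,
\begin{equation}\label{E-3-2}
\sum\nolimits_{i<j}\omega_{ij}\langle v_j-v_i,\,p_j-p_i\rangle=0\qquad\text{for all }v_1,\dots,v_m\in\R^2,
\end{equation}
which says that $\sum_{i<j}\omega_{ij}\,\mathrm ds_{ij}=0$ at $p$. Throughout this section $p$ is simple and $K$ is the convex hull of its vertices.

\subsection{Lifting a stress}

Let $D_{ij}(z)=\det(p_i-z,\,p_j-z)$. This is an affine function of $z\in\R^2$ whose zero set is the line through $p_i$ and $p_j$. The next lemma provides the classical Maxwell--Cremona lifting of a stress. We obtain it from a closed formula, so that crossing and overlapping segments need no special treatment.

\begin{lemma}\label{L-3-1}
For every equilibrium stress $\omega$ at $p$ there is a continuous function $u\colon\R^2\to\R$, vanishing outside $K$, such that on every open convex set $U$ containing no vertex of $p$,
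\begin{equation}\label{E-3-3}
u=(\text{an affine function})+\pi\sum_{\substack{i<j\\ [p_i,p_j]\cap U\neq\emptyset}}\omega_{ij}\,|D_{ij}|.
\end{equation}
\end{lemma}

\begin{proof}
For $z\notin[p_i,p_j]$, let $\theta_{ij}(z)\in(-\pi,\pi)$ be the signed angle from $p_i-z$ to $p_j-z$. The product $\theta_{ij}D_{ij}$ extends continuously by zero to $[p_i,p_j]$. Set
\[
u=\sum\nolimits_{i<j}\omega_{ij}\,\theta_{ij}D_{ij}.
\]
Since $D_{ij}(z)=\det(p_i-z,\,p_j-p_i)$, equation~\eqref{E-3-1} gives $\sum_{j\neq i}\omega_{ij}D_{ij}=0$ for each $i$. As $D_{ji}=-D_{ij}$, it follows that
\begin{equation}\label{E-3-4}
\sum\nolimits_{i<j}\omega_{ij}(a_j-a_i)D_{ij}(z)=0\qquad\text{for all }z\in\R^2\text{ and }a_1,\dots,a_m\in\R.
\end{equation}
If $z\notin K$, the vectors $p_i-z$ have polar angles $a_i$ in an interval of length less than $\pi$. Then $\theta_{ij}(z)=a_j-a_i$, so $u(z)=0$.

On $U$, choose a continuous polar angle $a_i(z)$ for each $p_i-z$. The function $n_{ij}=\theta_{ij}-(a_j-a_i)$ takes values in $2\pi\mathbb Z$, so it is locally constant on $U\setminus[p_i,p_j]$. By~\eqref{E-3-4},
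\[
u=\sum\nolimits_{i<j}\omega_{ij}\,n_{ij}D_{ij}\qquad\text{on }U.
\]
If $[p_i,p_j]$ misses $U$, then $n_{ij}$ is constant and $n_{ij}D_{ij}$ is affine. Otherwise the segment, whose endpoints are not in $U$, cuts $U$ into the two convex pieces where $D_{ij}>0$ and $D_{ij}<0$. As $z$ approaches the segment, $\theta_{ij}$ tends to $\pi$ in the first piece and to $-\pi$ in the second. Hence $n_{ij}D_{ij}=cD_{ij}+\pi|D_{ij}|$ for a constant $c$. This proves~\eqref{E-3-3}.
\end{proof}

\begin{proposition}\label{P-3-2}
If $p$ has an equilibrium stress $\omega$ that is positive on every diagonal, then $p$ is straight or strictly convex.
\end{proposition}

\begin{proof}
Write $P=p(G)$ and take $u$ from Lemma~\ref{L-3-1}. If an open convex set $U$ misses $P$, only diagonals occur in~\eqref{E-3-3}, so $u$ is convex on $U$ and hence on its closure.

We first show that $u\leq0$. Otherwise $u$ attains a positive maximum on a compact set. Let $z$ be a point of this set farthest from the origin. Near $z$, the curve $P$ consists of at most two segments issuing from $z$, so some open half-disc centered at $z$ misses $P$. On the diameter of this half-disc, $u$ is convex and maximal at the midpoint, hence constant. But one endpoint of the diameter is farther from the origin than $z$, a contradiction.

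Next we show that $\partial K\subset P$. Suppose $z\in\partial K\setminus P$, and let $U$ be an open disc about $z$ that misses $P$. Since $u(z)=0$, the convex function $u|_U$ has an interior maximum and is constant. On the other hand, every point of $\partial K$ lies on some segment $[p_i,p_j]$. So the sum in~\eqref{E-3-3} is non-empty, and its terms are convex and not affine on $U$. Then $u|_U$ is not affine, a contradiction.

If $K$ is a segment, $p$ is straight. Otherwise $\partial K$ is a simple closed curve contained in $P$, which forces $G=C_m$ and $P=\partial K$. Suppose that some $p_i$ is not a corner of $K$. Then $p_i$ and its two neighbors lie on one side of $K$, with inward normal $\nu$, say. In the sum $\sum_{j\neq i}\omega_{ij}\langle p_j-p_i,\nu\rangle$ the neighbors contribute zero, while the other terms are non-negative and not all zero. This contradicts~\eqref{E-3-1}, so $p$ is strictly convex.
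\end{proof}

\subsection{Comparison with other configurations}

\begin{proposition}\label{P-3-3}
Let $p$ be straight or strictly convex, and let $\omega$ be an equilibrium stress at $p$ that is non-negative on every diagonal. Then every configuration $q$ satisfies
\[
\sum\nolimits_{i<j}\omega_{ij}\,s_{ij}(q)\ \leq\ 0\ =\ \sum\nolimits_{i<j}\omega_{ij}\,s_{ij}(p).
\]
\end{proposition}

\begin{proof}
The equality is~\eqref{E-3-2} with $v_i=p_i$. For the inequality, divide $K$ into \emph{cells}: the segments $[p_{k-1},p_k]$ if $p$ is straight, and the triangles $p_1p_{k-1}p_k$ ($3\leq k\leq m$) if $p$ is strictly convex. Starting from $v_1=0$, choose $v_2,\dots,v_m\in\R^2$ in turn so that
\begin{equation}\label{E-3-5}
\langle v_j-v_i,\,p_j-p_i\rangle=\|q_j-q_i\|^2
\end{equation}
whenever $p_i$ and $p_j$ are vertices of a common cell. This is possible, because each step prescribes the inner product of $v_k$ either with the non-zero vector $p_k-p_{k-1}$ alone, or with the two independent vectors $p_k-p_{k-1}$ and $p_k-p_1$. In particular, \eqref{E-3-5} holds for all $ij\in E$.

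Let $V,Q\colon K\to\R^2$ be the continuous maps, affine on each cell, with $V(p_i)=v_i$ and $Q(p_i)=q_i$. On each cell,
\[
\langle \mathrm dV(\xi),\xi\rangle=\|\mathrm dQ(\xi)\|^2
\]
for all vectors $\xi$ parallel to the cell. Indeed, \eqref{E-3-5} gives this for vectors joining two vertices of the cell, and a quadratic form on $\R^2$ that vanishes on three distinct lines through the origin is zero.

Now let $ij$ be a diagonal. The path $\gamma(t)=(1-t)p_i+tp_j$, $0\leq t\leq1$, lies in $K$ and splits into finitely many pieces, each contained in a cell. By the Cauchy--Schwarz inequality,
\[
\langle v_j-v_i,\,p_j-p_i\rangle=\int_0^1\big\langle (V\circ\gamma)',\gamma'\big\rangle\,\mathrm dt
=\int_0^1\|(Q\circ\gamma)'\|^2\,\mathrm dt\ \geq\ \|q_j-q_i\|^2 .
\]
Since $\omega_{ij}\geq0$ on the diagonals and equality holds on the edges, \eqref{E-3-2} gives
\[
\sum\nolimits_{i<j}\omega_{ij}\,s_{ij}(q)\leq\sum\nolimits_{i<j}\omega_{ij}\langle v_j-v_i,\,p_j-p_i\rangle=0.\qedhere
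\]
\end{proof}

\begin{remark}
Up to sign, \eqref{E-3-5} has the form of the equation for a second-order flex~\cite{CW}. Lower bounds on $\langle v_j-v_i,p_j-p_i\rangle$ that are attained on a triangulation of a convex polygon also appear in~\cite{RSS}.
\end{remark}

\section{Moduli spaces of linkages and configurations}\label{S-4}

\subsection{Smooth structures}\label{S-4-1}
Each class of simple configurations has a unique representative with $p_1=0$ and $p_2$ on the positive horizontal axis. Simplicity and orientation persist under small perturbations, so this identifies $\M(R_m)$ and $\M^+(C_m)$ with non-empty open subsets of $\R^{2m-3}$. Writing the edge vectors in polar coordinates recovers the parametrization in~\cite{BZ}, so the smooth structures agree.

The normalized representative depends smoothly on the configuration, and the $s_{ij}$ are invariant under isometries. Hence a relation $\sum_{i<j}\omega_{ij}\,\mathrm ds_{ij}=0$ holds at a point $p$ of $\M(R_m)$ or $\M^+(C_m)$ exactly when it holds at $p$ in $(\R^2)^m$, that is, when $\omega$ is an equilibrium stress.

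\begin{lemma}\label{L-4-1}
The differentials $\mathrm ds_{ij}$, $ij\in E$, are linearly independent at every point of $\M(R_m)$ and of $\M^+(C_m)$. The spaces $\M(R_m,\ell)$ and $\M^+(C_m,\ell)$ are non-empty submanifolds of dimensions $m-2$ and $m-3$, and are closed as subsets.
\end{lemma}

\begin{proof}
A linear relation among these differentials is an equilibrium stress that vanishes on the diagonals. By~\eqref{E-3-1}, the vector $\omega_{i,i+1}(p_{i+1}-p_i)$ is then the same for all edges, with indices modulo $m$ for $C_m$. For $R_m$ this vector is zero, by~\eqref{E-3-1} at an endpoint. For $C_m$ it is zero because the sides of a simple polygon are not all parallel. Thus $\omega=0$, and the regular value theorem applies. Finally, $\M(R_m,\ell)$ contains the straight linkage, and $\M^+(C_m,\ell)$ is non-empty by Lemma~\ref{L-6-1}.
\end{proof}

\subsection{Properties of the energy}
Regard the $s_{ij}$ as $\binom m2$ independent positive variables. For $ij\in E$ and $k\neq i,j$, put
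\[
\delta_{ijk}(s)=\big(\sqrt{s_{ik}}+\sqrt{s_{jk}}\big)^2-s_{ij}=s_{ik}+s_{jk}+2\sqrt{s_{ik}s_{jk}}-s_{ij}.
\]
Let $\Omega$ be the open set where all $\delta_{ijk}$ are positive, and let $F\colon\Omega\to\R_+$ be the smooth function given by the right side of~\eqref{E-1-2}. By the triangle inequality, $\delta_{ijk}(s(p))>0$ if and only if $p_k\notin[p_i,p_j]$. So $s(p)\in\Omega$ for every simple $p$, and $f=F\circ s$ is smooth.

\begin{lemma}\label{L-4-2}
The set $\Omega$ is convex, $F$ is strictly convex, and $\partial F/\partial s_{ij}<0$ for every diagonal $ij$.
\end{lemma}

\begin{proof}
The geometric mean is concave, hence so is each $\delta_{ijk}$. It follows that $\Omega$ is convex and that $1/\delta_{ijk}$ is convex on it. The only variable in which $\delta_{ijk}$ decreases belongs to an edge. Thus the first and third sums in~\eqref{E-1-2} are convex, and non-increasing in each diagonal variable. The second sum is strictly convex and has negative partial derivatives.
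\end{proof}

\begin{lemma}\label{L-4-3}
On each of the four spaces, the sublevel sets of $f$ are compact.
\end{lemma}

\begin{proof}
The spaces of linkages are closed subsets of $\M(R_m)$ and $\M^+(C_m)$, so it suffices to treat these two. Along a sequence of normalized configurations with $f\leq c$, all edges have length at most $\sqrt c$. A subsequence therefore converges to a configuration $p$, at which all $s_{ij}$ and all $\delta_{ijk}$ are at least $1/c$. So the vertices of $p$ are distinct, and no vertex lies on an edge not incident to it. The only remaining way for $p$ not to be simple is a transversal crossing of two edges at interior points. Such a crossing would persist in nearby configurations, so $p$ is simple. For polygons, the signed area of $p$ is non-zero and is a limit of positive numbers, so $p$ is positively oriented.
\end{proof}

\subsection{Uniqueness of the critical point}

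\begin{proof}[\textbf{Proof of Theorem~\ref{T-1-5}}]
Let $M$ be any of the four spaces. It is non-empty, so by Lemma~\ref{L-4-3} the energy attains a minimum and has a critical point. It remains to show that any critical point $p$ satisfies $f(q)>f(p)$ for all $q\in M\setminus\{p\}$.

Write $F_{ij}=(\partial F/\partial s_{ij})(s(p))$. By Lemma~\ref{L-4-1} and the Lagrange multiplier rule, there are numbers $\lambda_{ij}$, equal to zero unless $ij$ is an edge of prescribed length, such that
\[
\omega_{ij}=\lambda_{ij}-F_{ij}
\]
is an equilibrium stress at $p$. By Lemma~\ref{L-4-2} it is positive on every diagonal. By Proposition~\ref{P-3-2}, $p$ is straight or strictly convex.

Let $q\in M$. Then $s_{ij}(q)=s_{ij}(p)$ whenever $\lambda_{ij}\neq0$, so the convexity of $F$ and Proposition~\ref{P-3-3} give
\[
f(q)-f(p)\ \geq\ \sum_{i<j}F_{ij}\big(s_{ij}(q)-s_{ij}(p)\big)
=-\sum_{i<j}\omega_{ij}\big(s_{ij}(q)-s_{ij}(p)\big)\ \geq\ 0 .
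\]
The first inequality is strict unless $s(q)=s(p)$. In that case an isometry of the plane carries $p$ to $q$. It can be taken to preserve orientation, because either $p$ is straight or $p$ and $q$ are both positively oriented polygons. Hence $q=p$ in $M$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorems~\ref{T-1-1} and~\ref{T-1-2}}]
The four spaces are smooth manifolds of the stated dimensions by~\S\ref{S-4-1}. Each carries a Lyapunov--Reeb function by Theorem~\ref{T-1-5}, so Theorem~\ref{T-1-4} applies.
\end{proof}

\begin{remark}
The proof is unchanged if the lengths of any $k$ of the edges are prescribed and the others are free. The resulting subspace of $\M(R_m)$ or $\M^+(C_m)$ is therefore either empty or diffeomorphic to $\R^{2m-3-k}$.
\end{remark}

\section{Questions}\label{S-5}

1. Ba and Zhou~\cite[\S6]{BZ} conjecture that the corresponding moduli spaces in the hyperbolic plane are homeomorphic to Euclidean spaces. \emph{Do Propositions~\ref{P-3-2} and~\ref{P-3-3} hold there, with the hyperbolic cosine of the distance in place of $s_{ij}$ and a suitably restated conclusion?}

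2. \emph{Can the convexity of $F$ be used to bound the number of steps needed to unfold a linkage by gradient descent on $f$?}

\section{Appendix}\label{S-6}

The following fact is standard. We include a construction for completeness.

\begin{lemma}\label{L-6-1}
If $\ell$ satisfies~\eqref{E-1-1}, then $\M^+(C_m,\ell)\neq\emptyset$.
\end{lemma}

\begin{proof}
Let $\ell_1,\dots,\ell_m$ be the lengths in cyclic order, scaled to have sum $2$, so that each is less than $1$. Put $t_k=\ell_1+\dots+\ell_k$.

If $t_{k-1}<1<t_k$ for some $k$, the numbers $t_{k-1}$, $\ell_k$, $2-t_k$ are less than $1$ and have sum $2$. They are thus the sides of a non-degenerate triangle, and we subdivide the first and third sides.

Otherwise $t_k=1$ for some $k$ with $2\leq k\leq m-2$. For $b$ slightly less than $1$ there are non-degenerate triangles with sides $b,\ell_1,1-\ell_1$ and $b,\ell_m,1-\ell_m$. Placing them on opposite sides of a common base of length $b$ gives a simple quadrilateral with consecutive sides $\ell_1,1-\ell_1,1-\ell_m,\ell_m$. We subdivide the two middle sides.

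In both cases we obtain a simple polygon with the given side lengths. Either it or its mirror image is positively oriented.
\end{proof}

\end{document}
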